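\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Critical points of semi-stable solutions]{A short proof of the uniqueness of the critical point of semi-stable solutions on the sphere and the hyperbolic plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gladiali, Grossi and Provenzano found a sharp curvature condition on a star-shaped domain of $\mathbb S^2$ or $\mathbb H^2$ under which positive semi-stable Dirichlet solutions of $-\Delta u=f(u)$ have a single critical point, which is non-degenerate. We give a short proof of their theorem, sharpness included. Two Killing derivatives of $u$, divided by a suitable positive solution of the linearized equation, form a map whose Jacobian never vanishes, and a winding number then counts its zeros. The argument treats both geometries at once, needs no analysis at the equator, and allows equality in the curvature condition.
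\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

Throughout, $M$ is the unit sphere $\mathbb S^2$ or the hyperbolic plane $\mathbb H^2$ of curvature $-1$, and $\Omega\subset M$ is a smooth bounded domain. Given $f\in C^1([0,+\infty))$ with $f(0)\ge0$, we study classical solutions of
\begin{equation}\label{eq1}
\begin{cases}
-\Delta u=f(u) & \text{in }\Omega,\\
u=0 & \text{on }\partial\Omega,
\end{cases}
\end{equation}
which are positive in $\Omega$ and {\it semi-stable}:
\begin{equation}\label{semistable}
\int_\Omega\big(|\nabla v|^2-f'(u)v^2\big)\ge0\qquad\text{for all }v\in H^1_0(\Omega).
\end{equation}
The model cases are the first Dirichlet eigenfunction ($f(s)=\lambda_1s$) and the torsion function ($f\equiv1$).

\subsection{Discussion}
We recall the results closest to ours. A wider account can be found in \cite{GGP}.

\subsubsection{The first Dirichlet eigenfunction}
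Here the number of critical points is usually controlled through log-concavity. This holds on convex Euclidean domains \cite{BL}, but can fail on convex domains of $\mathbb H^2$ \cite{Shih}. Dai, Ennis, Nguyen and Wei \cite{DENW} recently proved it on horoconvex domains of $\mathbb H^2$. They add a multiple of the eigenfunction to one of its Killing derivatives and show that the sum has no singular zero.

\subsubsection{The torsion function}
On convex planar domains there is a single critical point, by the work of Makar-Limanov \cite{ML}. Gladiali and Grossi \cite{GG} produced almost convex planar domains with arbitrarily many maxima, by adding a small harmonic function to the torsion function of a strip.

\subsubsection{General non-linearity}
Cabr\'e and Chanillo \cite{CC} treated semi-stable solutions on planar domains with positively curved boundary, through the nodal sets of directional derivatives. De Regibus, Grossi and Mukherjee \cite{DGM} shortened their proof by computing the degree of an auxiliary vector field. With a further analysis at the boundary, they also allowed the curvature to vanish. Grossi and Provenzano \cite{GP} brought the method to $\mathbb S^2$ and $\mathbb H^2$ by means of Killing fields, and Gladiali, Grossi and Provenzano \cite{GGP} found the sharp condition on the domain. Our purpose is to give a simpler proof of this last result.

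\subsection{Statement of the main results}
Fix $P\in M$. Let $r$ be the distance from $P$ (also written $\theta$ on the sphere) and let $e_r=\nabla r$. We denote by $\nu$ the outer unit normal of $\partial\Omega$ and by $k_\Omega$ its geodesic curvature, which is positive for small disks.

\begin{defn}
The domain $\Omega$ is {\it uniformly star-shaped} with respect to $P\in\Omega$ if the minimizing geodesics from $P$ to $\partial\Omega$ run inside $\Omega$ and $\min_{\partial\Omega}\langle\nu,e_r\rangle>0$. On the sphere it is understood that $-P\notin\overline\Omega$.
\end{defn}

\begin{thm}\label{main}
Suppose that $\Omega\subset\mathbb S^2$ is uniformly star-shaped with respect to $P$ and that
\begin{equation}\label{assumption}
Q_\Omega:=\cos(\theta)k_\Omega+\sin(\theta)\langle\nu,e_\theta\rangle\ge0\quad\text{on }\partial\Omega.
\end{equation}
Then every positive semi-stable solution of \eqref{eq1} has exactly one critical point, and this point is a non-degenerate maximum.

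The condition is sharp. For every $n\ge1$ there are $b_0,C>0$ and smooth domains $\Omega_b$, $0<b<b_0$, uniformly star-shaped with respect to $P$, such that
\begin{equation}\label{almost}
Q_{\Omega_b}\ge-Cb\quad\text{on }\partial\Omega_b,
\end{equation}
while the torsion function of $\Omega_b$ has at least $n$ non-degenerate local maxima. As $b\to0$, these domains converge to a geodesic segment.
\end{thm}

\begin{thm}\label{main2}
Both parts of Theorem \ref{main} hold for bounded domains of $\mathbb H^2$, with \eqref{assumption} replaced by
\begin{equation}\label{assumption2}
Q_\Omega:=\cosh(r)k_\Omega-\sinh(r)\langle\nu,e_r\rangle\ge0\quad\text{on }\partial\Omega.
\end{equation}
\end{thm}

These statements contain the two main theorems of \cite{GGP}. There the hypothesis is $Q_\Omega>0$, and sharpness is expressed by the non-negativity of $Q_{\Omega_b}$ in the limit $b\to0$, of which \eqref{almost} is a uniform version.

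\subsection{Strategy of the proof}
As in \cite{GGP}, we differentiate $u$ along two Killing fields $K_1,K_2$. The complex function $Z=K_1u+iK_2u$ solves the linearized equation and vanishes at the critical points of $u$. It is enough to show that $Z$ has a single zero and that this zero is non-degenerate.
\begin{itemize}
\item[$i)$] Star-shapedness implies that $Z$ winds once around the origin along $\partial\Omega$, and $Q_\Omega\ge0$ says that it does so monotonically.
\item[$ii)$] Let $h>0$ solve the linearized equation {\it with boundary values $|Z|$}. Then $Z/h$ maps $\partial\Omega$ monotonically onto the unit circle. Since this curve is convex, a classical nodal argument shows that the Jacobian of $Z/h$ has no zeros in $\Omega$. (If the first eigenvalue of the linearized operator is zero, its first eigenfunction serves as $h$.)
\item[$iii)$] Hence all zeros of $Z$ are non-degenerate and have the same index. By $i)$ there is only one.
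\end{itemize}

The nodal argument in $ii)$ is Kneser's proof \cite{Kn} of the Rad\'o--Kneser--Choquet theorem, which was extended to elliptic equations in \cite{AN,BMN}. Its combination with semi-stability comes from \cite{CC}, and the use of the first eigenfunction as $h$ is the device of \cite{DENW}. A related one-zero theorem, for Ginzburg--Landau minimizers, is due to Bauman, Carlson and Phillips \cite{BCP}. Our contribution is the choice $h=|Z|$ on $\partial\Omega$, which makes Kneser's argument available for every $f$. It replaces the auxiliary vector field of \cite{GGP}, the classification of its zeros, and the computation of their indices on and off the equator.

For sharpness we perturb the torsion function of a strip by a harmonic function, following \cite{GG,GGP}. We choose the perturbation so that the maxima are explicit and so that, after stretching one coordinate, the domains converge smoothly to a fixed convex domain. No asymptotic expansion of the boundary is then required.

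Section \ref{pre} fixes the notation and lists the classical tools. Section \ref{proof} proves uniqueness and non-degeneracy, and Section \ref{opt} proves sharpness. Section \ref{examples} gives some examples.

\section{Preliminaries and notation}\label{pre}

\subsection{Coordinates and vector fields}
Let $\eps=\pm1$ be the curvature of $M$, and put $(S,V)=(\sin r,\cos r)$ if $\eps=1$ and $(S,V)=(\sinh r,\cosh r)$ if $\eps=-1$. Then
$$
S'=V,\qquad V'=-\eps S,\qquad V^2+\eps S^2=1,\qquad Q_\Omega=Vk_\Omega+\eps S\langle\nu,e_r\rangle.
$$
In polar coordinates $(r,\phi)$ at $P$ the metric is $dr^2+S^2d\phi^2$, and $e_r=\partial_r$, $e_\phi=S^{-1}\partial_\phi$ is an orthonormal frame. We set
$$
x+iy=Se^{i\phi},\qquad \zeta=\frac{x+iy}{1+V}.
$$
The function $\zeta$ is the stereographic coordinate on $\mathbb S^2\setminus\{-P\}$, or the Poincar\'e disk coordinate on $\mathbb H^2$. In this coordinate the metric is $\rho\,|d\zeta|^2$, with $\rho=4(1+\eps|\zeta|^2)^{-2}$.

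With $z=V$, the map $(x,y,z)$ realizes $M$ in the quadric $\eps(x^2+y^2)+z^2=1$, with the metric induced by $dx^2+dy^2+\eps\,dz^2$. Thus $K_1=z\partial_x-\eps x\partial_z$ and $K_2=z\partial_y-\eps y\partial_z$ are Killing fields of $M$, and so they commute with $\Delta$. In polar coordinates,
\begin{equation}\label{killing}
K_1+iK_2=e^{i\phi}(e_r+iVe_\phi).
\end{equation}

\subsection{Winding number}\label{winding}
Let $D\subset\mathbb C$ be the interior of a smooth Jordan curve, oriented counterclockwise. Suppose that $Z\in C^1(\overline D,\mathbb C)$ has no zeros on $\partial D$ and that $\det dZ\neq0$ at each of its zeros. Then the winding number of $Z|_{\partial D}$ around $0$ equals $\sum_{Z(q)=0}\operatorname{sign}\det dZ(q)$.

\subsection{Nodal sets of solutions of elliptic PDE's}
Fix $p>2$. Solutions of linear equations are taken in $W^{2,p}$, and hence are $C^1$. Besides basic linear theory ($L^p$ regularity, the strong maximum principle, Hopf's lemma and the positivity of first eigenfunctions, see \cite{GT}), we use the following local theorem of Hartman and Wintner \cite{HW}.

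\begin{thm}\label{nod}
Let $w\not\equiv0$ be a real solution of $-\Delta_{\mathbb R^2}w=cw$ in a connected open subset of $\mathbb C$, with $c$ continuous. If $w$ and $\nabla w$ vanish at $q$, then
$$
w(q+\zeta)=\Re(A\zeta^m)+o(|\zeta|^m)\qquad\text{as }\zeta\to0,
$$
for some integer $m\ge2$ and some $A\in\mathbb C\setminus\{0\}$.
\end{thm}

\section{Proof of Theorems \ref{main} and \ref{main2} (uniqueness of the critical point)}\label{proof}

\subsection{A solution that winds once monotonically has exactly one zero}

\begin{proposition}\label{onezero}
Let $D\subset\mathbb C$ be the interior of a smooth Jordan curve, let $c\in C(\overline D)$ be real, and assume that $L=-\Delta_{\mathbb R^2}-c$ has first Dirichlet eigenvalue $\mu\ge0$. Let $Z\in W^{2,p}(D,\mathbb C)$ solve $LZ=0$. Suppose that $Z\neq0$ on $\partial D$, and that $\arg Z$ is non-decreasing along $\partial D$ with total increment $2\pi$. Then $Z$ has exactly one zero, and $dZ$ is invertible there.
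\end{proposition}

\begin{proof}
{\it Step 1. There is a solution $h$ of $Lh=0$, positive in $D$, with $h=\sigma|Z|$ on $\partial D$ for some $\sigma\in\{0,1\}$.}

If $\mu=0$, take the first eigenfunction and $\sigma=0$. If $\mu>0$, solve the Dirichlet problem with $\sigma=1$; the datum $|Z|$ is of class $W^{2,p}$ near $\partial D$. Testing the equation with $h^-\in H^1_0(D)$ gives $\mu\int_D(h^-)^2\le0$. So $h\ge0$, and $h>0$ by the strong maximum principle.

\smallskip
{\it Step 2. The Jacobian of $Z/h$ does not vanish in $D$.}

Suppose that it vanishes at $q$. Then there are $\beta,\tau\in\mathbb R$ such that $\Re(e^{-i\beta}Z/h)-\tau$ vanishes at $q$ together with its gradient. The same is then true of
$$
w=\Re(e^{-i\beta}Z)-\tau h,
$$
which solves $Lw=0$ and has boundary values
$$
w=|Z|\big(\cos(\arg Z-\beta)-\sigma\tau\big).
$$
By the hypothesis on $\arg Z$, we have $w\not\equiv0$, and each of the sets $\partial D\cap\{w>0\}$ and $\partial D\cap\{w<0\}$ is connected or empty. By Theorem \ref{nod} there are four short segments $I_0,I_1,I_2,I_3$, issuing from $q$ in this cyclic order, such that $(-1)^jw>0$ on $I_j\setminus\{q\}$.

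We claim that the sets $D^\pm=\overline D\cap\{\pm w>0\}$ are connected. Let $\omega$ be a component of $D\cap\{w>0\}$. If $w$ vanished on all of $\partial\omega$, then $v=w\mathbf 1_\omega$ would belong to $H^1_0(D)$ and satisfy $\int_D(|\nabla v|^2-cv^2)=0$. Since $\mu\ge0$, it would be a first eigenfunction, hence positive in $D$. This is impossible, because $v=0$ on $I_1$. So the closure of every such $\omega$ meets the connected set $\partial D\cap\{w>0\}$, and $D^+$ is connected. The same reasoning applies to $D^-$.

Being connected and relatively open in $\overline D$, the set $D^+$ contains a simple arc from $I_0\setminus\{q\}$ to $I_2\setminus\{q\}$. We may assume that this arc meets $I_0\cup I_2$ only at its endpoints. Closing it along $I_0$ and $I_2$, we obtain a Jordan curve in $D^+\cup\{q\}$ which coincides with $I_0\cup I_2$ near $q$. The segments $I_1$ and $I_3$ leave $q$ on opposite sides of this curve. Thus $D^-$ avoids the curve and has points on both sides of it, contrary to the claim.

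\smallskip
{\it Step 3. Counting the zeros.}

By Step 2, $\det d(Z/h)$ has a constant sign in $D$. At a zero of $Z$ we have $dZ=h\,d(Z/h)$. Hence $\det dZ$ is non-zero and has the same sign at all zeros. The winding number is $1$, so by Subsection \ref{winding} there is exactly one zero.
\end{proof}

\subsection{The geometric condition is the monotonicity of an argument}\label{boundary}
Let $\Omega$ be uniformly star-shaped with respect to $P$. Then $\partial\Omega$ is a smooth radial graph, along which
$$
\nu=\cos\alpha\,e_r+\sin\alpha\,e_\phi,\qquad |\alpha|<\pi/2.
$$
Let a dot denote the derivative along the unit tangent $T=-\sin\alpha\,e_r+\cos\alpha\,e_\phi$. We have $\nabla_Te_r=V\dot\phi\,e_\phi$, $\nabla_Te_\phi=-V\dot\phi\,e_r$ and $\nabla_T\nu=k_\Omega T$. Therefore
$$
\dot r=-\sin\alpha,\qquad S\dot\phi=\cos\alpha,\qquad \dot V=\eps S\sin\alpha,\qquad k_\Omega=\dot\alpha+V\dot\phi.
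$$
By \eqref{killing},
$$
N:=\langle K_1,\nu\rangle+i\langle K_2,\nu\rangle=e^{i\phi}(\cos\alpha+iV\sin\alpha).
$$
The second factor has positive real part. Hence {\it $N$ does not vanish and has winding number $1$}. Moreover, since $|N|^2-V^2=\eps S^2\cos^2\alpha$,
\begin{equation}\label{arg}
\begin{split}
|N|^2\,T(\arg N)=\Im(\overline N\dot N)&=|N|^2\dot\phi+V\dot\alpha+\dot V\sin\alpha\cos\alpha\\
&=Vk_\Omega+(|N|^2-V^2)\dot\phi+\eps S\sin^2\alpha\cos\alpha\\
&=Vk_\Omega+\eps S\cos\alpha=Q_\Omega .
\end{split}
\end{equation}

\subsection{Conclusion}
Assume that $Q_\Omega\ge0$, and let $u$ be a positive semi-stable solution of \eqref{eq1}. Since $f\in C^1$, elliptic regularity gives $u\in W^{3,p}(\Omega)$. The function
$$
Z=\langle K_1,\nabla u\rangle+i\langle K_2,\nabla u\rangle
$$
belongs to $W^{2,p}$ and solves $-\Delta Z=f'(u)Z$. Since $f(0)\ge0$, we have $-\Delta u+\Lambda u\ge0$ for a large constant $\Lambda$, and Hopf's lemma gives $\nabla u=-|\nabla u|\nu\neq0$ on $\partial\Omega$. Thus
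$$
Z=-|\nabla u|\,N\qquad\text{on }\partial\Omega .
$$
By Subsection \ref{boundary}, $Z\ne0$ on $\partial\Omega$, and $\arg Z$ is non-decreasing there with total increment $2\pi$.

We apply Proposition \ref{onezero} in the coordinate $\zeta$, with $c=\rho f'(u)$. The hypothesis $\mu\ge0$ is \eqref{semistable}, by conformal invariance of the Dirichlet integral. We find that $Z$ has exactly one zero $q$, and that $dZ(q)$ is invertible.

Every critical point of $u$ is a zero of $Z$, and $u$ attains its maximum in $\Omega$. So $q$ is the maximum point and the only critical point. Finally, $\nabla u(q)=0$ gives
$$
dZ(q)=D^2u(K_1,\cdot)+iD^2u(K_2,\cdot).
$$
The kernel of $D^2u(q)$ is therefore contained in that of $dZ(q)$, which is trivial. \qed

\begin{rem}
The last formula also shows that $K_1(q)$ and $K_2(q)$ are independent, that is, $V(q)\ne0$. This recovers the observation of \cite{GGP} that the critical point does not lie on the equator.
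\end{rem}

\section{Optimality of the conditions \eqref{assumption} and \eqref{assumption2}}\label{opt}

We work in $\{V>0\}$, which is a hemisphere or the whole of $\mathbb H^2$. There $(x,y)$ is a chart with image $\{\eps(x^2+y^2)<1\}$, in which the geodesics from $P$ are the rays from the origin.

For any uniformly star-shaped domain, the formulas of Subsection \ref{boundary} give $\dot x+i\dot y=e^{i\phi}(-V\sin\alpha+i\cos\alpha)=iN$. So \eqref{arg} can be written as
\begin{equation}\label{proj}
Q_\Omega=|N|^3\kappa,\qquad |N|\le\max(1,|V|),
\end{equation}
where $\kappa$ is the {\it Euclidean} curvature of the image of $\partial\Omega$ in the $(x,y)$-plane.

\subsection{The functions $u_b$}
From $y=S\sin\phi$ we get $\Delta y=-2\eps y$ and $|\nabla y|^2=1-\eps y^2$. Hence
$$
\psi(y)=\frac1{2\eps}\log(1-\eps y^2)=-\frac{y^2}2+O(y^4)
$$
satisfies $\Delta\psi=(1-\eps y^2)\psi''-2\eps y\psi'=-1$. Next, $|\zeta|<1$ in $\{V>0\}$, so $\xi=2\zeta/(1+\eps\zeta^2)$ is a holomorphic function of $\zeta$ there. As a function of $(x,y)$ it satisfies $\xi(x,0)=x$ and $\xi(x,-y)=\overline{\xi(x,y)}$.

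Fix $n\ge1$ and $0<a<a_1<1$. For $b>0$ set
$$
g_b(\xi)=\prod_{j=1}^n\frac{\xi-jb}{a},\qquad u_b=\psi(y)+b^2\Re\big(1-g_b(\xi)^2\big).
$$
The second summand is harmonic, so $-\Delta u_b=1$. Moreover $u_b$ is even in $y$.

We now stretch the variable $y$. On the rectangle $R=[-a_1,a_1]\times[-2,2]$ put
$$
U_b(x,t)=b^{-2}u_b(x,bt).
$$
Since $\psi(y)/y^2$ is smooth, $U_b$ is smooth in $(b,x,t)$ up to $b=0$. In particular
\begin{equation}\label{limit}
U_b\longrightarrow U_0=1-\Big(\frac xa\Big)^{2n}-\frac{t^2}2\qquad\text{in }C^2(R)\text{ as }b\to0.
\end{equation}
From now on $b$ is sufficiently small.

\subsection{The domains are smooth and star-shaped}
We have $U_0(0,0)=1$, $U_0<0$ on $\partial R$, and $x\partial_xU_0+t\partial_tU_0\le2U_0-2$. By \eqref{limit},
$$
U_b(0,0)>0,\qquad U_b<0\ \text{ on }\partial R,\qquad x\partial_xU_b+t\partial_tU_b\le-1\ \text{ on }\{U_b=0\}.
$$
So every ray from the origin crosses $\{U_b=0\}$ exactly once in $R$, and does so transversally. The map $(x,t)\mapsto(x,bt)$ sends rays to rays. Therefore
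$$
\Omega_b=\{(x,bt):\ (x,t)\in R,\ U_b(x,t)>0\}
$$
is a smooth domain, uniformly star-shaped with respect to $P$, and $u_b$ is its torsion function. By \eqref{limit}, $\overline\Omega_b$ converges in the Hausdorff distance to the geodesic segment $[-a,a]\times\{0\}$.

\subsection{There are at least $n$ maxima}
We have $U_b(x,0)=1-g_b(x)^2$, and the roots of $g_b$ are simple. So at each of the points $(jb,0)$, $1\le j\le n$, we have $U_b=1$, $\partial_xU_b=0$ and $\partial_{xx}U_b<0$. At the same points $\partial_tU_b=\partial_{xt}U_b=0$ because $U_b$ is even in $t$, and $\partial_{tt}U_b<0$ by \eqref{limit}. These points are thus $n$ non-degenerate local maxima of $u_b$ in $\Omega_b$.

\subsection{The curvature estimate}
Write $U=U_b$. The formula for the curvature of a level line, applied to $u_b(x,y)=b^2U(x,y/b)$, gives on $\partial\Omega_b$
$$
\kappa=\frac{b\,H_b}{(b^2U_x^2+U_t^2)^{3/2}},\qquad H_b=-U_{xx}U_t^2+2U_{xt}U_xU_t-U_{tt}U_x^2 .
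$$
By \eqref{limit}, $H_b\to H_0$ uniformly on $R$.
\begin{itemize}
\item On the compact set $R\cap\{|x|\ge a/2\}$ we have $H_0\ge(\partial_xU_0)^2>0$. So $\kappa>0$ at the boundary points with $|x|\ge a/2$.
\item On $\{|x|\le a/2,\ |t|\le1\}$ we have $U_0\ge1/4$. So the boundary points with $|x|\le a/2$ satisfy $|t|>1$. At these points $|U_t|\ge1/2$, and $|\kappa|\le8b\max_R|H_b|$.
\end{itemize}
Since $V$ is bounded on $\overline\Omega_b$ uniformly in $b$, \eqref{proj} yields $Q_{\Omega_b}\ge-Cb$. This completes the proof of Theorems \ref{main} and \ref{main2}. \qed

\begin{rem}
For $n\ge2$, the first part of the theorems forces $\min_{\partial\Omega_b}Q_{\Omega_b}<0$. Hence this minimum tends to $0$ from below.
\end{rem}

\section{Some examples}\label{examples}

\subsection{Lifts of convex planar domains}
Let $E$ be a smooth bounded convex domain of the $(x,y)$-plane which contains the origin. If $M=\mathbb S^2$, assume also that $\overline E$ lies in the open unit disk. By \eqref{proj}, the part of $\{V>0\}$ lying over $E$ satisfies the hypotheses of Theorem \ref{main} or \ref{main2}. The boundary of $E$ may contain segments, over which $Q_\Omega$ vanishes identically.

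\subsection{The Euclidean plane}
Section \ref{proof} applies without change to $\mathbb R^2$, with $\eps=0$, $S=r$, $V=1$, $K_1=\partial_x$ and $K_2=\partial_y$. In this case $Q_\Omega=k_\Omega$. We obtain the uniqueness and non-degeneracy results of \cite{CC,DGM} for every smooth bounded convex domain, whatever the set on which its curvature vanishes.

\end{document}
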